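\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\argmax}{argmax}
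\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Robust sparse PCA with four moments. Optimal rates in polynomial time and the computational price of outliers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a $k$-sparse leading eigenvector in dimension $d$ from $N$ observations, $K$ of which may be adversarial. The covariance is arbitrary with eigengap $\theta$, and the clean data have only four moments. Let $\ell=\log(ed/k)$ and take the moment bounds of order one. As soon as $N\gtrsim(k^2\ell+K)/\theta^2$, a polynomial-time estimator achieves the error
\[
\frac1\theta\sqrt{\frac{k\ell+(k^2K^2\ell)^{1/3}+K}{N}}
\]
with probability $1-3e^{-K}$. This improves the rate $\theta^{-1}\sqrt{(k^2\ell+K)/N}$ of Lecu\'e and Neirac, and it is minimax optimal when $K\le\sqrt k\,\ell$ or $K\ge k^2\ell$. For the remaining values of $K$ and $d\ge k^{2+\Omega(1)}$, we prove a matching lower bound against polynomials of logarithmic degree.
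\end{abstract}

\noindent{\bf keywords:} sparse PCA, SDP relaxation, heavy tails, adversarial contamination, minimax rates, computational lower bounds.

\section{Introduction}\label{sec:intro}

A procedure for sparse principal component analysis (PCA) should be accurate, computable in polynomial time, and robust to heavy tails and outliers. Lecu\'e and Neirac \cite{LN} approach this problem by viewing the SDP relaxation of \cite{dAGJL} as risk minimization for a linear loss. They work in the spiked model $\Sigma=I_d+\theta\beta^*(\beta^*)^\top$, with $\beta^*$ $k$-sparse, and assume that the coordinates have about $\ell=\log(ed/k)$ sub-Gaussian moments. For the $\ell_1$-regularized SDP they obtain the error $\theta^{-1}\sqrt{k^2\ell/N}$ \cite[Theorem~4.6]{LN}, which sharpens \cite{WBS}. For a minmax median-of-means (MOM) estimator that tolerates about $K$ outliers they state the error
\begin{equation}\label{eq:LN}
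\frac1\theta\sqrt{\frac{k^2\ell+K}{N}}
\end{equation}
with probability $1-e^{-cK}$ \cite[Theorem~4.14]{LN}. No polynomial-time algorithm is shown to compute the second estimator. We first recall what is known elsewhere.

\paragraph{Clean data.} For Gaussian data and $\theta\lesssim 1$ the minimax rate is $\theta^{-1}\sqrt{k\ell/N}$ \cite{VL,CMW}. Polynomial-time methods are believed to need $N\gtrsim k^2/\theta^2$ when $d\geq k^2$ \cite{BR,WBS}. Once $N\gtrsim k^2\log(d)/\theta^2$, a rough estimate can be refined to the rate $\theta^{-1}\sqrt{k\log(d)/N}$ \cite{Ma,WLL}. See \cite{KSTZ} for a recent fast method for general covariances. These results do not allow outliers.

\paragraph{Contaminated data.} Polynomial-time robust sparse PCA was developed for the Gaussian spiked model in \cite{BDLS,DKKPS,DKKPP}. With a fraction $\eps$ of outliers, these works reach an error nearly linear in $\eps$ from about $k^2\log(d)/\eps^2$ samples, and they rely on light tails. For heavy tails, the closest work concerns the sparse mean: Diakonikolas, Kane, Lee and Pensia \cite{DKLP} obtain the error $\sqrt{(k^2\log d+K)/N}$ in polynomial time. Faster algorithms are given in \cite{IP}, and sparse regression is treated in \cite{LiuN}. In all these bounds the leading term still has $k^2$ in place of $k$.

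\paragraph{Goal of the paper.} One would like a polynomial-time estimator which, under four moments and as soon as \eqref{eq:LN} is smaller than a constant, attains the minimax rate $\theta^{-1}\sqrt{(k\ell+K)/N}$. We construct an estimator whose rate is $\theta^{-1}\sqrt{\Gamma/N}$, where
\begin{equation}\label{eq:Gamma}
\Gamma:=k\ell+(k^2K^2\ell)^{1/3}+K
\end{equation}
(Theorem~\ref{theo:main}). This proves the desired statement for $K\le\sqrt k\,\ell$ and for $K\ge k^2\ell$. Between these values the middle term of \eqref{eq:Gamma} dominates. It can be removed in exponential time (Proposition~\ref{prop:brute}), but not by low-degree polynomials (Theorem~\ref{theo:lowdeg}). To our knowledge this term is new, and so is the minimax rate in polynomial time for contaminated data with four moments.

\paragraph{Notations.} The norms $\norm{\cdot}_1$ and $\norm{\cdot}_2$ of a matrix are entrywise. For unit vectors we set $\dist(\beta,\beta')=\norm{\beta\beta^\top-\beta'\beta'^\top}_2\le\sqrt2\norm{\beta-\beta'}_2$. The clipping function is $\phi_B(t)=\max(-B,\min(t,B))$, and $P_v^\perp$ is the orthogonal projection onto $v^\perp$. We denote by $\Pi(x)$ a $k$-sparse unit vector closest to $x$; it is obtained by keeping the $k$ largest entries and normalizing. We use the convex sets
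\[
\cU=\{u\in\bR^d:\norm{u}_2\le1,\ \norm u_1\le\sqrt k\},\qquad
\cC=\{Z\succeq0:\mathrm{Tr}(Z)\le1,\ \norm Z_1\le k\}.
\]
Note that $uu^\top\in\cC$ for $u\in\cU$. The letters $c,C$ denote positive absolute constants that may change from line to line.

\paragraph{Framework.} Let $\tilde X_1,\dots,\tilde X_N$ be independent copies of a random vector $X\in\bR^d$. An adversary who sees them replaces those with indices in some set $\cO$, and we observe the result $X_1,\dots,X_N$. Throughout, $K$ is an integer with $K\ge\max(|\cO|,\log(ek))$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\Sigma=\bE XX^\top$.

\begin{Assumption}\label{ass:main}
We have $\lambda_1-\lambda_2\ge\theta>0$, and the leading unit eigenvector $\beta^*$ of $\Sigma$ is $k$-sparse. For every unit vector $u$, $\norm{\inr{X,u}}_{L_4}\le\nu$. If $u$ is a coordinate vector or is orthogonal to $\beta^*$, then $\norm{\inr{X,u}}_{L_4}\le\sigma$. Here $\sigma\le\nu\le2\sqrt k\,\sigma$.
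\end{Assumption}

One may always take $\sigma=\nu$, and the assumption is then just a bound on fourth moments. The second scale gives the right dependence on a strong spike. For instance, if $\norm{\inr{X,u}}_{L_4}\le\kappa\norm{\inr{X,u}}_{L_2}$ for all $u$, one may take $\nu^2=\kappa^2\lambda_1$ and $\sigma^2=\kappa^2\max(\lambda_2,\max_j\Sigma_{jj})$. The condition $\nu\le2\sqrt k\,\sigma$ costs nothing, because $\norm{\inr{X,\beta^*}}_{L_4}\le\sqrt k\,\sigma$.

\section{A polynomial-time estimator: definition and estimation bound}\label{sec:main}

\subsection{Construction of the estimator}

We clip twice: each coordinate at a level $L$, and each projection at a level $R$. Set
\[
L=\sigma(N/\ell)^{1/4},\quad R=\nu(N/\Gamma)^{1/4},\quad \bar x=(\phi_L(x_j))_{j\le d},\quad q_Z(x)=\bar x^\top Z\bar x,\quad a_v(x)=\phi_R(\inr{\bar x,v}).
\]

\paragraph{Initialization.} Capping the linear gain $q_Z$ gives a concave function of $Z$. Let
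\begin{equation}\label{eq:init}
\hat Z\in\argmax_{Z\in\cC}\frac1N\sum_{i=1}^N\min\big(q_Z(X_i),R^2\big),
\end{equation}
and let $b_0=\Pi(z)$, where $z$ is a leading unit eigenvector of $\hat Z$.

\paragraph{Robust gradient.} Let $\cW=\{w\in[0,1]^N:\sum_iw_i\ge N-9K\}$. For $v\ne0$, we estimate $P_v^\perp\Sigma v$ by
\begin{equation}\label{eq:grad}
g(v)=P_v^\perp\,\frac1N\sum_{i=1}^N\hat w_i\,a_v(X_i)\bar X_i,\qquad
\hat w\in\argmin_{w\in\cW}\ \max_{Z\in\cC:\,Zv=0}\ \frac1N\sum_{i=1}^Nw_i\,a_v(X_i)^2q_Z(X_i).
\end{equation}

\paragraph{Localization.} We then run a projected gradient ascent on shrinking neighborhoods.

\begin{Definition}\label{def:est}
Let $J=\lceil\log_2N\rceil$, $T=dN^2$ and $\rho_j=2^{-j-2}$. For $j=0,\dots,J-1$, start from $v_1=b_j$, and let $v_{t+1}$ be the Euclidean projection of $v_t+\frac{\rho_j}{dNRL}\,g(v_t)$ onto $b_j+\sqrt2\rho_j\,\cU$. Then set
\[
b_{j+1}=\Pi\Big(\frac1T\sum_{t=1}^T\frac{v_t}{\norm{v_t}_2}\Big).
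\]
The estimator is $\hat\beta=b_J$.
\end{Definition}

The estimator depends on $k,K,\sigma,\nu$, but not on $\theta$. Both \eqref{eq:init} and \eqref{eq:grad} are semidefinite programs of polynomial size. The proofs are unchanged if they are solved up to additive errors $\nu^2\sqrt{\Gamma/N}$ and $\sigma^2\nu^2$ respectively. Hence $\hat\beta$ is computed with a number of arithmetic operations polynomial in $N$ and $d$.

Several ingredients come from earlier work. Refining an SDP solution is the strategy of \cite{WLL}, and maximizing a trimmed variance appears in \cite{XCM}. Reweighting against $\cC$ is due to \cite{BDLS} (see \cite{CDG} for the minmax form), and it is combined with coordinate clipping in \cite{DKLP}. Robust gradient methods are studied in \cite{PSBR}, and restarts on shrinking $\ell_1$-balls in \cite{ANW}.

\subsection{Main result}

\begin{Theorem}\label{theo:main}
There are absolute constants $C_0,C_1$ such that the following holds. Grant Assumption~\ref{ass:main} and suppose that
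\begin{equation}\label{eq:N}
N\ge C_0\,\frac{\sigma^4k^2\ell+\nu^4\Gamma}{\theta^2}.
\end{equation}
Then, with probability at least $1-3e^{-K}$, whatever the adversary does,
\[
\dist(\hat\beta,\beta^*)\le C_1\frac{\sigma\nu}{\theta}\sqrt{\frac{k\ell+(k^2K^2\ell)^{1/3}+K}{N}}.
\]
\end{Theorem}

Let us compare this with \eqref{eq:LN} when $\sigma$ and $\nu$ are of order one. Since $\Gamma\le3\max(k^2\ell,K)$, condition \eqref{eq:N} only says that \eqref{eq:LN} is below a small constant, and our bound is never worse than \eqref{eq:LN} up to a constant. It is of smaller order whenever $K\ll k^2\ell$, and smaller by a factor $\sqrt k$ when $K\le\sqrt k\,\ell$. In terms of $\eps=K/N$, the error is of order
\[
\frac1\theta\Big(\sqrt{\frac{k\ell}N}+\eps^{1/3}\Big(\frac{k^2\ell}N\Big)^{1/6}+\sqrt\eps\Big).
\]
In the spiked model, the excess risk of $\hat\beta\hat\beta^\top$ for the linear loss equals $(\theta/2)\dist(\hat\beta,\beta^*)^2$. It is therefore at most $C\sigma^2\nu^2\Gamma/(N\theta)$.

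\begin{Remark}\label{rem:dir}
Our moment assumption has order four instead of $\ell$, but it involves all directions, whereas that of \cite{LN} involves only coordinates. With outliers, some directional assumption is necessary. Let $\beta$ have $k$ entries equal to $k^{-1/2}$, and let $X=G+\sqrt k\,\xi S\beta$, where $G\sim\mathcal N(0,I_d)$, $\xi\sim\mathrm{Bernoulli}(1/k)$ and the random sign $S$ are independent. Then $\Sigma=I_d+\beta\beta^\top$, and the coordinates are sub-Gaussian with an absolute constant. With probability tending to one as $N\to\infty$, an adversary who changes $2N/k$ points can turn the sample into pure noise. Yet \eqref{eq:LN} would then give an error $O(k^{-1/2})$. So Theorem~4.14 of \cite{LN}, in its October 2023 version, needs an additional hypothesis. Its proof treats the products $X_pX_q$ as uncorrelated.
\end{Remark}

\section{Uniform bounds for the clipped processes}\label{sec:uniform}

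The estimator is scale invariant, so in this section and in the proof of Theorem~\ref{theo:main} we take $\sigma=1$. We grant Assumption~\ref{ass:main} and \eqref{eq:N}, and we set
\[
\eps=\frac KN,\qquad\gamma=k\sqrt{\frac\ell N},\qquad\eta=\frac\Gamma N,\qquad A=1+\frac\gamma{\sqrt\eta}.
\]
The definition of $\Gamma$ gives $\eps\le\eta$, $k\ell/N\le\eta$ and $\eps\gamma\le\eta^{3/2}$. Hence
\begin{equation}\label{eq:rel}
\eps A\le2\eta,\qquad \frac k{L^2}=\gamma,\qquad\frac{\sqrt k}{L^2}\le\sqrt\eta,\qquad R^2=\frac{\nu^2}{\sqrt\eta},\qquad R\le\frac{\nu L}{k^{1/4}}.
\end{equation}
Condition \eqref{eq:N} implies
\begin{equation}\label{eq:small}
\gamma+\nu^2\sqrt\eta\le c_0\theta,
\end{equation}
where $c_0=2/\sqrt{C_0}$ is as small as we wish. Since $\theta\le\lambda_1\le\nu^2$, we also have $9K\le N$.

We write $P$ for the law of $X$ and $P_N$ for the empirical measure of the \emph{clean} sample. The Rademacher complexity of a class $\cF$ is $\cR(\cF)=\bE\sup_{f\in\cF}|P_N\varepsilon f|$, where $P_N\varepsilon f=N^{-1}\sum_i\varepsilon_if(\tilde X_i)$ and the $\varepsilon_i$ are independent signs. For $0<\rho\le1/4$, let
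\[
\cV_\rho=\beta^*+3\rho\,\cU\subset2\,\cU,\qquad\omega_\rho=1+3\nu\rho,\qquad y_{v,u}(x)=a_v(x)\inr{\bar x,u}.
\]
We begin with the effect of clipping. Let $W=X-\bar X$.

\begin{Lemma}\label{lem:clip}
Let $Z\in\cC$, $v\in2\,\cU$ and $u\in\cU$, with $\norm{\inr{X,u}}_{L_4}\le\omega$ for some $\omega\ge1$. Then
\begin{enumerate}
\item[(i)] $\bE W^\top ZW\le\gamma$ and $|Pq_Z-\inr{\Sigma,Z}|\le2\gamma$;
\item[(ii)] $\norm{a_v}_{L_4}\le4\nu$;
\item[(iii)] $Py_{v,u}^2\le32\nu^2\omega^2A$ and $|Py_{v,u}-\inr{\Sigma v,u}|\le11\nu\omega\sqrt\eta$.
\end{enumerate}
\end{Lemma}

The next lemma explains why the refinement gains a factor $\sqrt k$. In the second bound, the slow rate $\gamma$ is multiplied by the radius $\rho$.

\begin{Lemma}\label{lem:rad}
We have $\cR(\{q_Z:Z\in\cC\})\le C\gamma$ and $\cR(\{y_{v,u}:v\in\cV_\rho,\ u\in\cU\})\le C(\nu\sqrt\eta+\gamma\rho)$.
\end{Lemma}

These two lemmas control the three random objects in the construction.

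\begin{Proposition}\label{prop:init}
With probability at least $1-e^{-K}$, $\min(\norm{b_0-\beta^*}_2,\norm{b_0+\beta^*}_2)\le1/4$.
\end{Proposition}

\begin{Proposition}\label{prop:cert}
With probability at least $1-e^{-K}$, for all $\rho\le1/4$ and all $v\in\cV_\rho$, the value of the minmax problem in \eqref{eq:grad} is at most $C\nu^2\omega_\rho^2A$.
\end{Proposition}

\begin{Proposition}\label{prop:grad}
With probability at least $1-2e^{-K}$, for all $j\ge0$, all $v\in\cV_{\rho_j}$ and all $u\in\cU$ orthogonal to $v$,
\[
|\inr{g(v)-\Sigma v,u}|\le C\big(\nu\sqrt\eta+(\gamma+\nu^2\sqrt\eta)\rho_j\big).
\]
\end{Proposition}

The middle term of $\Gamma$ can be read from these statements. Take $\nu=1$. Clipping the projections at height $\eta^{-1/4}$ creates a bias $\sqrt\eta$. The SDP then certifies only a variance $1+\gamma/\sqrt\eta$, so the outliers can move the gradient by $\sqrt{\eps+\eps\gamma/\sqrt\eta}$. The two effects balance at $\eta\asymp\eps+(\eps\gamma)^{2/3}$.

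\section{Optimality}\label{sec:lower}

In this section, $k\ge2$, $d\ge3k$, $0<\theta\le k$ and $N\ge(1+\theta)^2\Gamma/\theta^2$. Let $\cP_\theta$ be the set of laws that satisfy Assumption~\ref{ass:main} with $\sigma=15$ and $\nu=15\sqrt{1+\theta}$, which is the scaling of the spiked model. Define
\[
r(n)=\frac{\sqrt{1+\theta}}\theta\sqrt{\frac nN}.
\]
Under \eqref{eq:N}, Theorem~\ref{theo:main} gives the error $Cr(\Gamma)$ on $\cP_\theta$.

\subsection{The minimax rate}

The first term of the following bound is classical for Gaussian data \cite{VL,CMW}. We include a proof because one construction serves for all our lower bounds.

\begin{Theorem}\label{theo:minimax}
For every estimator, there are a law in $\cP_\theta$ and an adversary changing at most $K$ points for which the error is at least $c\,r(k\ell+K)$ with probability at least $c$.
\end{Theorem}

Thus $\hat\beta$ is minimax optimal when $K\le\sqrt k\,\ell$ or $K\ge k^2\ell$. If computation is free, the lower bound is attained for all $K$, at least when $\theta\lesssim 1$. This follows from the VC-dimension approach to MOM estimators of \cite{Dep}.

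\begin{Proposition}\label{prop:brute}
Under Assumption~\ref{ass:main}, there is an estimator, with no guarantee on its running time, whose error is at most $C\nu^2\theta^{-1}\sqrt{(k\ell+K)/N}$ with probability at least $1-e^{-K}$.
\end{Proposition}

\subsection{The computational term}

Polynomials of degree of order $\log d$ are a standard proxy for polynomial-time tests \cite{KWB}. We show that they cannot detect a perturbation of $\beta^*$ of size $c\,r((k^2K^2\ell)^{1/3})$.

\begin{Theorem}\label{theo:lowdeg}
There is an absolute constant $c_1>0$ such that the following holds. Let $\ell_0=\log(1+d/k^2)$ and let $D\ge\log(ed)$ be an integer. Assume that $\sqrt{kD\ell_0}\le K\le c_1^3k^2\ell_0^2/D$, and set
\[
n=c_1\big(k^2K^2\ell_0^2/D\big)^{1/3}.
\]
There are a law $P_0\in\cP_\theta$, a finite family $(P_u)\subset\cP_\theta$ and a randomized adversary with the following properties.
\begin{enumerate}
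\item[(i)] The leading eigenvector of each $P_u$ is at distance at least $c\,r(n)$ from that of $P_0$.
\item[(ii)] The adversary changes at most $K$ points with probability at least $1-e^{-K}$.
\item[(iii)] Let $\bQ_0=P_0^{\otimes N}$, and let $\bQ_1$ be the law of the contaminated sample from $P_u$, with $u$ uniform. Every polynomial $f$ of degree at most $D$ in the $Nd$ observed entries satisfies
\[
|\bE_{\bQ_1}f-\bE_{\bQ_0}f|\le\tfrac1{10}\sqrt{\mathrm{Var}_{\bQ_0}f}.
\]
\end{enumerate}
\end{Theorem}

By (i) and (ii), an estimator with error much smaller than $r(n)$ would give a test between $\bQ_0$ and $\bQ_1$. Suppose that $d\ge k^{2+a}$ for a fixed $a>0$ and that $D\asymp\log d$. Then $\ell_0\asymp\ell\asymp\log d$, so $n\asymp(k^2K^2\ell)^{1/3}$, and the theorem covers $\sqrt k\,\ell\lesssim K\lesssim k^2\ell$. Together with Theorem~\ref{theo:minimax}, this matches Theorem~\ref{theo:main} for every $K$, including the logarithm.

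The construction hides a Gaussian problem in the $n$ largest observations of a heavy-tailed sample. That problem is the imbalanced sparse mixture of Brennan and Bresler \cite{BB}. With a fraction $\delta$ of outliers and a signal of unit size, its computational threshold is $n\approx k^2\delta^2$. Here $\delta\approx K/n$, which gives $n\approx(kK)^{2/3}$.

\begin{Remark}
Three limitations remain. First, Theorem~\ref{theo:lowdeg} is a statement about polynomials. For general polynomial-time algorithms it is evidence and not a proof. Second, we do not claim that \eqref{eq:N} or the middle term of $\Gamma$ is sharp when $d\le k^{2+o(1)}$. In that range, fewer samples suffice for clean Gaussian data \cite{DM,dOKNS}. Third, \eqref{eq:N} forces $N\gtrsim k\ell$, while Theorem~4.6 of \cite{LN} also covers smaller clean samples when $\theta\gg\sqrt k$.
\end{Remark}

\section{Proofs}\label{sec:proofs}

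We use three standard facts.

\smallskip\noindent\emph{Talagrand's inequality} (Bousquet's form \cite[Theorem~12.5]{BLM}, followed by symmetrization). If $|f|\le B$ and $Pf^2\le V$ for all $f\in\cF$, then with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:tal}
\sup_{f\in\cF}|(P_N-P)f|\le4\cR(\cF)+\sqrt{2Vt/N}+3Bt/N.
\end{equation}

\noindent\emph{Contraction} \cite[Theorem~4.12]{LT}. If the functions $\varphi_i$ are $1$-Lipschitz and vanish at $0$, then for all $p\ge1$ and all bounded sets $E\subset\bR^N$,
\[
\Big\|\sup_{t\in E}\Big|\sum_i\varepsilon_i\varphi_i(t_i)\Big|\Big\|_{L_p}\le2\Big\|\sup_{t\in E}\Big|\sum_i\varepsilon_it_i\Big|\Big\|_{L_p}.
\]

\noindent\emph{Bernstein's inequality} \cite[Chapter~2]{BLM}. If $\zeta_1,\dots,\zeta_N$ are i.i.d.\ and centered, with $\bE\zeta_1^2\le V$ and $|\zeta_1|\le B$, then for $p\ge2$,
\begin{equation}\label{eq:bern}
\Big\|\sum_i\zeta_i\Big\|_{L_p}\le C\big(\sqrt{pNV}+pB\big).
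\end{equation}

We also use two elementary inequalities. For every $k$-sparse unit vector $b$ and every $x$,
\begin{equation}\label{eq:Pi}
\norm{\Pi(x)-b}_2\le2\norm{x-b}_2.
\end{equation}
Since $\Sigma\preceq\lambda_2I_d+(\lambda_1-\lambda_2)\beta^*(\beta^*)^\top$, every $Z\succeq0$ with $\mathrm{Tr}(Z)\le1$ satisfies the curvature bound
\begin{equation}\label{eq:curv}
\lambda_1-\inr{\Sigma,Z}\ge\theta\big(1-(\beta^*)^\top Z\beta^*\big).
\end{equation}

\subsection{Proofs of Section \ref{sec:uniform}}

\subsubsection{Proof of Lemma \ref{lem:clip}}

We have $|W_j|\le|X_j|\mathbf 1_{|X_j|>L}$ and $\bE X_j^4\le1$, where $X_j$ is here the $j$-th coordinate of $X$. Therefore
\[
\norm{W_j}_{L_1}\le L^{-3},\qquad\norm{W_j}_{L_{4/3}}\le L^{-2},\qquad\norm{W_j}_{L_2}\le L^{-1}.
\]
It follows that $\bE|W_jW_l|\le L^{-2}$ and $\bE|\bar X_j\bar X_l-X_jX_l|\le\bE|W_jX_l|+\bE|X_jW_l|\le2L^{-2}$. Summing against $|Z_{jl}|$ gives (i).

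For (ii), write $|a_v|\le|\inr{X,v}|+\min(R,|\inr{W,v}|)$. The first term has $L_4$ norm at most $2\nu$. By \eqref{eq:rel}, the fourth moment of the second is at most $R^3\,\bE|\inr{W,v}|\le2\sqrt k(R/L)^3\le2\nu^4$.

For (iii), apply (ii), and (i) with $Z=uu^\top$:
\[
Py_{v,u}^2\le2\norm{a_v}_{L_4}^2\omega^2+2R^2\,\bE\inr{W,u}^2\le32\nu^2\omega^2+2\nu^2\gamma/\sqrt\eta\le 32\nu^2\omega^2A.
\]
Next,
\[
y_{v,u}-\inr{X,v}\inr{X,u}=(a_v-\inr{X,v})\inr{X,u}-a_v\inr{W,u}.
\]
We have $|a_v-\inr{X,v}|\le|\inr{W,v}|+|\inr{X,v}|^3/R^2$. The $L_{4/3}$ norm of this quantity is at most $2\sqrt kL^{-2}+8\nu^3/R^2\le10\nu\sqrt\eta$. Also $\bE|a_v\inr{W,u}|\le R\sqrt kL^{-3}\le\nu\sqrt\eta$. H\"older's inequality concludes the proof. \qed

\subsubsection{Proof of Lemma \ref{lem:rad}}

Let $p=2\ell\geq 2$, and let $(m',m)$ be $(d,k)$ or $(d^2,k^2)$. If $x\in\bR^{m'}$ satisfies $\norm x_1\le\sqrt m$ and $\norm x_2\le1$, interpolation gives $\norm x_{p/(p-1)}\le m^{1/2-1/p}$. Since $(m'/m)^{1/p}\le e$, every random vector $G\in\bR^{m'}$ satisfies
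\begin{equation}\label{eq:interp}
\Big\|\sup_{\norm x_1\le\sqrt m,\ \norm x_2\le1}|\inr{G,x}|\Big\|_{L_p}\le e\sqrt m\,\max_j\norm{G_j}_{L_p}.
\end{equation}
The product $\bar X_j\bar X_l$ has second moment at most $1$ and is bounded by $L^2=\sqrt{N/\ell}$. The product $a_{\beta^*}\bar X_j$ has second moment at most $16\nu^2$ and is bounded by $RL\le\nu L^2$. By \eqref{eq:bern},
\begin{equation}\label{eq:entries}
\norm{P_N\varepsilon\,\bar X_j\bar X_l}_{L_p}\le C\sqrt{\ell/N},\qquad\norm{P_N\varepsilon\,a_{\beta^*}\bar X_j}_{L_p}\le C\nu\sqrt{\ell/N}.
\end{equation}
Every $Z\in\cC$ has $\norm Z_2\le1$, so \eqref{eq:interp} gives the first claim. It also gives $\cR(\{y_{\beta^*,u}:u\in\cU\})\le C\nu\sqrt{k\ell/N}\le C\nu\sqrt\eta$.

It remains to treat $y_{v,u}-y_{\beta^*,u}$. For each coordinate $j$, let
\[
G_j=\sup_{h\in3\rho\,\cU}\big|P_N\varepsilon\,(a_{\beta^*+h}-a_{\beta^*})\bar X_j\big|.
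\]
For a fixed $x$ with $\bar x_j\ne0$, the function
\[
t\mapsto\bar x_j\big[\phi_R(\inr{\bar x,\beta^*}+t/\bar x_j)-\phi_R(\inr{\bar x,\beta^*})\big]
\]
is $1$-Lipschitz and vanishes at $0$. At $t=\inr{\bar x,h}\bar x_j$ it equals $(a_{\beta^*+h}-a_{\beta^*})(x)\,\bar x_j$. Terms with $\bar x_j=0$ vanish. Contraction, applied conditionally on the sample, and then \eqref{eq:interp} and \eqref{eq:entries} give
\[
\norm{G_j}_{L_p}\le2\Big\|\sup_{h\in3\rho\,\cU}|P_N\varepsilon\inr{\bar X,h}\bar X_j|\Big\|_{L_p}\le C\rho\sqrt{k\ell/N}.
\]
Finally, $|P_N\varepsilon(y_{v,u}-y_{\beta^*,u})|\le\sum_j|u_j|G_j$. A last use of \eqref{eq:interp} bounds the expected supremum of this sum by $C\rho k\sqrt{\ell/N}=C\rho\gamma$. \qed

\subsubsection{Proof of Proposition \ref{prop:init}}

Let $f_Z=\min(q_Z,R^2)$. We have $q_Z\le2X^\top ZX+2W^\top ZW$. The spectral decomposition of $Z$ gives $\norm{X^\top ZX}_{L_2}\le\nu^2$. By Lemma~\ref{lem:clip}(i) and the inequality $(t-R^2)_+\le t^2/(4R^2)$,
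\[
|Pf_Z-\inr{\Sigma,Z}|\le2\gamma+\bE(2X^\top ZX-R^2)_++2\gamma\le4\gamma+\nu^2\sqrt\eta,\qquad Pf_Z^2\le8\nu^4+4R^2\gamma.
\]
By contraction and Lemma~\ref{lem:rad}, the class $\{f_Z\}$ has complexity at most $C\gamma$. We apply \eqref{eq:tal} with $t=K$, and use $\eps R^2\le\nu^2\sqrt\eta$ and $\sqrt{\eps R^2\gamma}\le\gamma+\eps R^2$. The adversary changes the average of $f_Z$ by at most $\eps R^2$. Thus, with probability at least $1-e^{-K}$,
\[
\sup_{Z\in\cC}\Big|\frac1N\sum_if_Z(X_i)-\inr{\Sigma,Z}\Big|\le C(\gamma+\nu^2\sqrt\eta)\le Cc_0\theta.
\]
Since $\beta^*(\beta^*)^\top\in\cC$, \eqref{eq:curv} gives $\delta:=1-(\beta^*)^\top\hat Z\beta^*\le2Cc_0$. The top eigenvalue of $\hat Z$ lies in $[1-\delta,1]$, so the others are at most $\delta$. Therefore $1-\delta\le\inr{z,\beta^*}^2+\delta$. For the right sign of $\beta^*$, we get $\norm{z-\beta^*}_2\le2\sqrt\delta$. By \eqref{eq:Pi}, $\norm{b_0-\beta^*}_2\le4\sqrt\delta$, which is at most $1/4$ for $c_0$ small. \qed

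\subsubsection{Proof of Proposition \ref{prop:cert}}

Let $Q=\eta^{-1/2}$, so that $A=1+Q\gamma$, and let $H(t)=t\min(t,Q)$ for $t\ge0$. The function $H$ is nondecreasing and $2Q$-Lipschitz. For $s,t\geq0$ it satisfies
\begin{equation}\label{eq:H}
H(s+t)\le4s^2+2Qt,\qquad\min(s,Q)\,t\le H(s)+H(t).
\end{equation}
Let $\cC_1=\{Z\in\cC:\norm{X^\top ZX}_{L_2}\le1\}$. For $Z\in\cC_1$, the first inequality and Lemma~\ref{lem:clip}(i) give $PH(q_Z)\le16+4Q\gamma\le16A$.

Apply \eqref{eq:tal} with $t=K$ to the functions $\min(H(q_Z),B)$, $Z\in\cC_1$, where $B=MA/\eps$ and $M$ is an absolute constant. These functions have second moment at most $16AB$ and complexity at most $CQ\gamma$. So, with probability at least $1-e^{-K}$,
\[
\sup_{Z\in\cC_1}P_N\min(H(q_Z),B)\le(16+C+\sqrt{32M}+3M)A\le4MA,
\]
provided $M$ is large enough. We work on this event. For $Z\in\cC_1$, let $I_Z=\{i:H(q_Z(\tilde X_i))>B\}$. Then
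\begin{equation}\label{eq:IZ}
|I_Z|\le\frac{4MAN}B=4K,\qquad\frac1N\sum_{i\notin I_Z}H(q_Z(\tilde X_i))\le4MA.
\end{equation}

Fix $v\in\cV_\rho$. If $u\perp v$ and $\norm u_2\le1$, then $|\inr{u,\beta^*}|=|\inr{u,\beta^*-v}|\le3\rho$. Decomposing $u$ along $\beta^*$ and its orthogonal complement gives
\begin{equation}\label{eq:omega}
\norm{\inr{X,u}}_{L_4}\le\omega_\rho.
\end{equation}
Hence, if $Z\in\cC$ and $Zv=0$, the matrix $Z'=Z/\omega_\rho^2$ belongs to $\cC_1$. So does $Z''=vv^\top/(4\nu^2)$. Since $a_v^2\le4\nu^2\min(q_{Z''},Q)$, the second inequality in \eqref{eq:H} gives
\[
a_v^2q_Z\le4\nu^2\omega_\rho^2\big(H(q_{Z'})+H(q_{Z''})\big).
\]
Let $w$ be the indicator of the complement of $\cO\cup I_{Z'}\cup I_{Z''}$. By \eqref{eq:IZ}, $w\in\cW$, and the objective in \eqref{eq:grad} at $(w,Z)$ is at most $32M\nu^2\omega_\rho^2A$. This bounds the maxmin value. The objective is bilinear and both sets are convex and compact, so the minmax value is the same. \qed

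\subsubsection{Proof of Proposition \ref{prop:grad}}

Let $j_0=\lfloor\log_2\sqrt k\rfloor$, so that $\rho_{j_0}\le1/(2\sqrt k)$. Then $\gamma\rho_{j_0}\le\sqrt\eta$ and $\nu\rho_{j_0}\le1$, so the claimed bound at $j_0$ is at most $C\nu\sqrt\eta$. The sets $\cV_\rho$ are nested, so it is enough to treat $j\le j_0$.

Fix such a $j$, and write $\rho=\rho_j$, $\omega=\omega_\rho$ and $B=\nu\omega\sqrt\eta/\eps$. By \eqref{eq:rel},
\begin{equation}\label{eq:B}
\eps B=\nu\omega\sqrt\eta,\qquad\nu^2\omega^2A/B\le2\nu\omega\sqrt\eta,\qquad \eps\,\nu^2\omega^2A\le2\nu^2\omega^2\eta.
\end{equation}
Consider the functions $\phi_B(y)$, where $y=y_{v,u}$, $v\in\cV_\rho$, $u\in\cU$ and $u\perp v$. By \eqref{eq:omega}, Lemma~\ref{lem:clip}(iii) applies to them. Since $|t-\phi_B(t)|\le t^2/B$, we get $|P\phi_B(y)-\inr{\Sigma v,u}|\le C\nu\omega\sqrt\eta$. Now use \eqref{eq:tal} with $t=2K$, together with contraction, Lemma~\ref{lem:rad} and \eqref{eq:B}. With probability at least $1-e^{-2K}$, for all these pairs $(v,u)$,
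\begin{equation}\label{eq:clean}
|P_N\phi_B(y)-\inr{\Sigma v,u}|\le C(\nu\omega\sqrt\eta+\gamma\rho).
\end{equation}
As $j_0+1\le ek\le e^K$, this holds for all $j\le j_0$ with probability at least $1-e^{-K}$.

Intersect this event with that of Proposition~\ref{prop:cert}. The matrix $uu^\top$ is feasible in \eqref{eq:grad}, so $N^{-1}\sum_i\hat w_iy(X_i)^2\le C\nu^2\omega^2A$. Moreover, $\inr{g(v),u}=N^{-1}\sum_i\hat w_iy(X_i)$. Therefore
\[
\Big|\inr{g(v),u}-\frac1N\sum_i\hat w_i\phi_B(y(X_i))\Big|\le\frac{C\nu^2\omega^2A}B.
\]
The weights remove a total mass at most $9K$, and the adversary changes at most $K$ terms. Hence
\[
\Big|\frac1N\sum_i\hat w_i\phi_B(y(X_i))-P_N\phi_B(y)\Big|\le11\eps B.
\]
By \eqref{eq:B}, both errors are at most $C\nu\omega\sqrt\eta$. Adding \eqref{eq:clean} and recalling that $\omega=1+3\nu\rho$ proves the claim. \qed

\subsection{Proof of Theorem \ref{theo:main}}

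We work on the events of Propositions~\ref{prop:init} and~\ref{prop:grad}. They depend only on the clean sample. Since $a_{-v}=-a_v$, they do not depend on the sign of $\beta^*$, and we choose this sign so that $\norm{b_0-\beta^*}_2\le\rho_0$. Let $\rho^*=C_2\nu\sqrt\eta/\theta$, where $C_2\geq 1$ is a large absolute constant.

\paragraph{One round halves the error.} Suppose that $\rho=\rho_j\ge\rho^*$ and $\norm{b_j-\beta^*}_2\le\rho$. The vector $b_j-\beta^*$ is $2k$-sparse. So the set $b_j+\sqrt2\rho\,\cU$ contains $\beta^*$ and is contained in $\cV_\rho$.

Take $v$ in this set, and write $\hat v=v/\norm v_2$, $h=v-\beta^*$ and $u=P_v^\perp\beta^*$. We have $\norm v_2\ge\inr{v,\beta^*}\ge1/4$ and $v\in2\,\cU$. Therefore $u=-h+\inr{h,\hat v}\hat v$ belongs to $27\rho\,\cU$. By \eqref{eq:curv},
\[
\inr{\Sigma v,u}=\inr{v,\beta^*}\big(\lambda_1-\hat v^\top\Sigma\hat v\big)\ge\frac\theta4\big(1-\inr{\hat v,\beta^*}^2\big)\ge\frac\theta8\norm{\hat v-\beta^*}_2^2.
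\]
Since $g(v)\perp v$, we have $\inr{g(v),u}=\inr{g(v),\beta^*}$. Proposition~\ref{prop:grad} and \eqref{eq:small} now give
\begin{equation}\label{eq:sep}
\frac\theta8\norm{\hat v-\beta^*}_2^2\le\inr{g(v),\beta^*}+C\rho\big(\nu\sqrt\eta+c_0\theta\rho\big).
\end{equation}

Let $\alpha=\rho/(dNRL)$ be the step size. We have $\norm{g(v)}_2\le RL\sqrt d$, and the projection does not increase the distance to $\beta^*$. Hence
\[
\norm{v_{t+1}-\beta^*}_2^2\le\norm{v_t-\beta^*}_2^2-2\alpha\inr{g(v_t),\beta^*}+\alpha^2R^2L^2d.
\]
Summing over $t\le T=dN^2$ and using $\eta\ge1/N$, we get
\[
\frac1T\sum_{t=1}^T\inr{g(v_t),\beta^*}\le\frac{\rho^2}{2\alpha T}+\frac{\alpha R^2L^2d}2=\frac{\rho RL}N\le\rho\nu\sqrt\eta.
\]
Let $\bar v=T^{-1}\sum_t\hat v_t$. Averaging \eqref{eq:sep} and using convexity gives
\[
\norm{\bar v-\beta^*}_2^2\le C\big(C_2^{-1}+c_0\big)\rho^2\le\rho^2/16
\]
for $C_2$ large and $c_0$ small. By \eqref{eq:Pi}, $\norm{b_{j+1}-\beta^*}_2\le\rho/2=\rho_{j+1}$.

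\paragraph{The last rounds do no harm.} Let $j^*$ be the first index with $\rho_{j^*}<\rho^*$. Since $\theta\le\nu^2$, $\nu\le2\sqrt k$ and $\eta\ge k/N$, we have $\rho^*\ge1/(2\sqrt N)>\rho_J$. So $j^*\le J$, and by induction $\norm{b_{j^*}-\beta^*}_2\le\rho_{j^*}$.

In any round $j$, the normalized iterates lie within $2\sqrt2\rho_j$ of $b_j$. By \eqref{eq:Pi}, $\norm{b_{j+1}-b_j}_2\le6\rho_j$. Summing over $j\ge j^*$ gives $\norm{\hat\beta-\beta^*}_2\le13\rho_{j^*}\le13\rho^*$. This is the announced bound. \qed

\subsection{Proofs of Section \ref{sec:lower}}

\subsubsection{A family of hard distributions}

Let $s=\lfloor k/2\rfloor\geq k/3$ and $d'=d-s$. Let $e_0$ be the unit vector whose first $s$ entries equal $s^{-1/2}$. Let $\cS$ be the set of unit vectors with $s$ entries equal to $s^{-1/2}$ among the last $d'$ coordinates.

Fix $0<n\le\Gamma/9$, and set $p=n/N$ and $\lambda=1+3\theta$. The condition on $N$ gives $\sqrt p\le\theta/\lambda$. Let $\xi\sim\mathrm{Bernoulli}(p)$, a random sign $S$, and a standard Gaussian vector $G$ on the last $d'$ coordinates be independent. For $u\in\cS\cup\{0\}$, let $P_u$ be the law of
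\begin{equation}\label{eq:hard}
X=S\,p^{-\xi/4}\big(\sqrt\lambda\,e_0+G+\xi u\big).
\end{equation}

\begin{Lemma}\label{lem:hard}
All the laws $P_u$ belong to $\cP_\theta$. The leading eigenvector of $P_0$ is $e_0$. For $u\in\cS$, that of $P_u$ is $\beta_u=\cos(\alpha)e_0+\sin(\alpha)u$, where $\alpha\in(0,\pi/8]$ does not depend on $u$ and $\sin\alpha\ge c\,r(n)$.
\end{Lemma}

\begin{proof}
Let $m=\bE p^{-\xi/2}=1-p+\sqrt p\in[1,5/4]$. For $u\in\cS$, the span of $e_0$ and $u$ is invariant under $\Sigma$, and $\Sigma$ acts on it as
\[
\begin{pmatrix}m\lambda&\sqrt{\lambda p}\\ \sqrt{\lambda p}&m+\sqrt p\end{pmatrix}.
\]
The other eigenvalues are $m$ or $0$. The diagonal entries differ by $\Delta=3m\theta-\sqrt p\in[2\theta,4\theta]$, so the eigengap is at least $2\theta$. The leading eigenvector is $\beta_u$, with
\[
\tan2\alpha=\frac{2\sqrt{\lambda p}}\Delta\in\Big[\frac{\sqrt{\lambda p}}{2\theta},\frac{\sqrt{\lambda p}}\theta\Big]\subset(0,1].
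\]
It is $k$-sparse, and $\sin\alpha\ge c\,r(n)$. For $u=0$, the leading eigenvector is $e_0$ and the eigengap is $3m\theta$.

Since $\bE p^{-\xi}\le2$, every unit vector $x$ satisfies $\norm{\inr{X,x}}_{L_4}\le3(\sqrt\lambda\,|\inr{e_0,x}|+1)\le15\sqrt{1+\theta}$. If $x$ is a coordinate vector, then $\lambda\inr{e_0,x}^2\le\lambda/s\le11$. If $x$ is orthogonal to the leading eigenvector, then $\sqrt\lambda\,|\inr{e_0,x}|\le\sqrt\lambda\tan\alpha\le\lambda\sqrt p/(2\theta)\le1/2$. In both cases the $L_4$ norm is at most $15$.
\end{proof}

\subsubsection{Proof of Theorem \ref{theo:minimax}}

First take $n=K/9$ and any $u\in\cS$. By Markov's inequality, with probability at least $8/9$ at most $K$ points have $\xi_i=1$. In that case the adversary deletes the term $\xi_iu$ from these points. The law of the observed sample is then within total variation distance $1/9$ of $P_0^{\otimes N}$. Since $\dist(\beta_u,e_0)=\sqrt2\sin\alpha$, every estimator has an error at least $c\,r(K)$, with probability at least $4/9$, under one of the two models.

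Next take $n=c'k\ell$, with $c'$ small, and no adversary. Conditioning on $(\xi,S)$ shows that $\mathrm{KL}(P_u^{\otimes N},P_0^{\otimes N})\le n/2$. Since $d'\ge4s$, the Varshamov--Gilbert lemma \cite[Lemma~4.10]{Mas} gives a subset of $\cS$ of log-cardinality at least $ck\ell$ in which $\norm{u-u'}_2^2\ge1/2$. For such pairs,
\[
\dist(\beta_u,\beta_{u'})\ge\norm{\beta_u-\beta_{u'}}_2\ge\sin(\alpha)/\sqrt2.
\]
Fano's inequality \cite[Theorem~2.5]{Tsy} gives an error at least $c\,r(k\ell)$ with probability at least $c$. The larger of the two bounds proves the theorem. \qed

\subsubsection{Proof of Proposition \ref{prop:brute}}

Let $M=\lceil C(k\ell+K)\rceil$. The bound is trivial if $N<M$, so assume $N\ge M$. Form $M$ disjoint blocks of size $m=\lfloor N/M\rfloor$, and let $\tau=3\nu^2/\sqrt m$. For a $2k$-sparse unit vector $u$, call a block \emph{bad} if its average of $\inr{\tilde X_i,u}^2$ differs from $u^\top\Sigma u$ by more than $\tau$. By Chebyshev's inequality, this has probability at most $1/9$.

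For a fixed support, being bad depends on the signs of two quadratic polynomials in at most $2k$ variables. By Warren's bound \cite{War}, these events cut at most $(Cn/k)^{2k}$ subsets out of $n\ge k$ blocks. There are at most $(ed/k)^{2k}$ supports, so the whole class has VC dimension at most $Ck\ell$. The VC inequality and the bounded differences inequality show that, with probability at least $1-e^{-K}$, at most $M/4$ blocks are bad for each $u$. At most $M/8$ blocks contain outliers. So the median $\mu(u)$ of the observed block averages is within $\tau$ of $u^\top\Sigma u$, for all $2k$-sparse unit vectors $u$.

Choose a symmetric matrix $\Sigma'$ that has a $k$-sparse leading eigenvector $\beta'$ and satisfies $|u^\top\Sigma'u-\mu(u)|\le\tau$ for all these $u$. On the above event, $\Sigma$ is one such matrix. Output $\beta'$. Let $\psi$ be the sine of the angle between $\beta^*$ and $\beta'$. Then $E:=\beta^*(\beta^*)^\top-\beta'\beta'^\top=\psi(u_1u_1^\top-u_2u_2^\top)$, where $u_1,u_2$ are $2k$-sparse unit vectors. By \eqref{eq:curv},
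\[
\theta\psi^2\le\inr{\Sigma,E}\le\inr{\Sigma-\Sigma',E}\le4\tau\psi.
\]
Hence $\psi\le4\tau/\theta$. \qed

\subsubsection{Proof of Theorem \ref{theo:lowdeg}}

We have $\ell_0\le\min(\ell,D)$, so $n\le c_1\Gamma\le\Gamma/9$ for $c_1$ small. Lemma~\ref{lem:hard} therefore applies and gives (i). The upper bound on $K$ means that $K\le n$. Let $\delta=K/(8n)\le1/8$.

Let $z_1,\dots,z_N$ be independent, equal to $1$ with probability $1-\delta$ and to $-(1-\delta)/\delta$ with probability $\delta$. They satisfy $\bE z_i=0$, $\bE z_i^2\le1/\delta$ and $|z_i|\le1/\delta$. The adversary replaces $\xi_iu$ by $\xi_iz_iu$ in \eqref{eq:hard}. The number of changed points is binomial with mean $K/8$. It exceeds $K$ with probability at most $(e/8)^K\le e^{-K}$, which proves (ii).

For (iii), we use the following consequence of the Hermite expansion \cite[Theorem~2.6]{KWB}. Let $\mathbf G$ be a standard Gaussian vector, let $\mathbf x$ be an independent bounded random vector, and let $\mathbf x'$ be an independent copy of $\mathbf x$. Every polynomial $f$ of degree at most $D$ satisfies
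\[
|\bE f(\mathbf G+\mathbf x)-\bE f(\mathbf G)|^2\le\bE f(\mathbf G)^2\,\sum_{j=1}^D\frac{\bE\inr{\mathbf x,\mathbf x'}^j}{j!}.
\]
Given $(\xi_i,S_i)_{i\le N}$, the sample is an affine function of $(G_i+\xi_iz_iu)_{i\le N}$ under $\bQ_1$. Under $\bQ_0$ it is the same function of $(G_i)_{i\le N}$. We apply the inequality conditionally to $f-\bE_{\bQ_0}f$, and then use the Cauchy--Schwarz inequality over $(\xi_i,S_i)_{i\le N}$. This gives
\begin{equation}\label{eq:adv}
|\bE_{\bQ_1}f-\bE_{\bQ_0}f|^2\le\mathrm{Var}_{\bQ_0}(f)\sum_{j=1}^D\frac{\bE\inr{u,u'}^j\;\bE\,\Xi^j}{j!},\qquad\Xi=\sum_{i=1}^N\xi_iz_iz_i',
\end{equation}
where $(u',z')$ is an independent copy of $(u,z)$. The term $j=1$ vanishes.

Write $\inr{u,u'}=I/s$, where $I$ is the size of the intersection of the two supports. For $m\le s$,
\[
\bE\binom Im=\binom sm^2\Big/\binom{d'}m\le\frac{(s^2/d')^m}{m!}.
\]
Since $s^2/d'\le k^2/d$, we get $\bE e^{\ell_0I}=\bE(1+d/k^2)^I\le e$. Hence $\bE\inr{u,u'}^j\le e\,j!\,(s\ell_0)^{-j}$.

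The summands of $\Xi$ are centered, have variance at most $p/\delta^2$, and are bounded by $1/\delta^2$. By \eqref{eq:bern}, for $2\le j\le D$,
\[
\norm\Xi_{L_j}\le C\Big(\frac{\sqrt{Dn}}\delta+\frac D{\delta^2}\Big)=C\Big(8c_1^{3/2}+64c_1^2\Big(\frac{kD\ell_0}{K^2}\Big)^{1/3}\Big)k\ell_0\le C'c_1^{3/2}\,s\ell_0.
\]
The last step uses $K^2\ge kD\ell_0$ and $s\ge k/3$. The sum in \eqref{eq:adv} is therefore at most $e\sum_{j\ge2}(C'c_1^{3/2})^j$, which is at most $1/100$ for $c_1$ small. \qed

\end{document}
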